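\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmNN}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Local maxima of the relative systole]{Local maxima of the relative systole: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32G15. Secondary: 30F30}
\keywords{Translation surfaces, saddle connections, hyperelliptic components}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Boissy and Geninska: among the connected components of strata of area one translation surfaces, the hyperelliptic ones are exactly those on which every local maximum of the relative systole is global.
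\end{abstract}

\maketitle

\section{Introduction}
The \emph{relative systole} $\Sys(S)$ of a translation surface $S$ is the minimal length of a saddle connection of $S$. We study its local maxima among the surfaces of area one in a given stratum.

In \cite{BG1}, Boissy and Geninska showed that the global maxima are the surfaces tiled by equilateral triangles whose sides are saddle connections, and they found other local maxima in all strata of genus at least three. In \cite{BG2}, they determined the connected components in which this happens. More recently, Dey and Sanki \cite{DS} constructed systole increasing paths from certain surfaces tiled by regular polygons to global maxima. We give a new proof of the result of \cite{BG2} (Theorems~\ref{th:hyp} and~\ref{th:nonhyp} below).

\begin{thmNN}[Main Theorem]
On a connected component $\mathcal{C}$ of a stratum of area one translation surfaces, all local maxima of $\Sys$ are global if and only if $\mathcal{C}$ is hyperelliptic.
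\end{thmNN}

As in \cite[Theorem~4.1]{BG2}, the strata have no marked points. The effect of marked points is described in Remark~\ref{rem:marked}.

To our knowledge, the only earlier proof is that of \cite{BG2}. For hyperelliptic components, it cuts disks out of the surface, with the help of Delaunay cells, and decreases their area through a study of possibly crossed quadrilaterals. Here we change the length of one edge of a symmetric triangulation and of its image under the involution. The area is a strictly concave function of the squared length, so it has no local minimum.

For the other components, \cite{BG2} starts from the examples and the local maximality criterion of \cite{BG1}. It then uses surgeries, the Kontsevich--Zorich classification and computations of spin parities, with separate arguments for three strata of genus four. Here one construction serves for all components: in a one-cylinder surface, we make one horizontal saddle connection twice as long as the others. The construction never leaves the component, so no classification or invariant is needed.

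We use no result of \cite{BG1,BG2}, but we borrow several ideas from \cite{BG1}: minimizing the area at fixed systole, obtaining equilateral tilings from one-cylinder surfaces, and above all surrounding a regular hexagon by a connected set of equilateral triangles, whose first order gain of area beats the second order loss of the hexagon. On tori, the last configuration is the triangular disk packing with one disk removed, see \cite{CD}. Triangulations invariant under the hyperelliptic involution appear for instance in \cite{Ng}. Differentiating the area with respect to the lengths of diagonals is a classical device for polygons, see for instance \cite[Section~4]{BZ}.

\section{Background}
\subsection{Translation surfaces}
A \emph{translation surface} $S$ is a compact connected Riemann surface, here of genus $g\geq 2$, with a nonzero holomorphic one-form $\omega$. Let $\Sigma$ be the set of zeroes of $\omega$, also called \emph{singularities}. The metric $|\omega|$ is flat outside $\Sigma$, has trivial rotational holonomy, and has cone angle $2\pi(k+1)$ at a zero of order $k$. In particular it is nonpositively curved, so two points of the universal cover are joined by a unique geodesic. A \emph{saddle connection} is a geodesic segment that meets $\Sigma$ exactly at its endpoints. The integral of $\omega$ along it is its \emph{holonomy vector}.

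The surfaces with $r$ zeroes of orders $k_1,\dots,k_r$ form the \emph{stratum} $\mathcal{H}(k_1,\dots,k_r)$. Throughout, we put
$$N=\sum_{j=1}^r (k_j+1)=2g-2+r.$$
A \emph{triangulation} of $S$ has vertex set $\Sigma$ and saddle connections as edges. Summing the angles shows that it has $2N$ triangles. The surfaces close to $S$ in its stratum are obtained by slightly changing the holonomy vectors of the edges. We use the following standard facts (see \cite{KMS,MT} for general references).
\begin{enumerate}
\item[(F1)] Any family of saddle connections with disjoint interiors extends to a triangulation.
\item[(F2)] Near a surface $S$, the function $\Sys$ is the minimum of the lengths of those saddle connections that are shortest on $S$. In particular it is continuous.
\item[(F3)] For $\varepsilon>0$, the area one surfaces of a stratum with $\Sys\geq\varepsilon$ form a compact set. Hence $\Sys$ attains a maximum on the area one surfaces of each component.
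\end{enumerate}
To see (F2), identify a nearby surface $S'$ with $S$ by a piecewise affine map with bi-Lipschitz constant close to $1$. A shortest saddle connection of $S'$, tightened in $S$ with fixed endpoints, becomes a chain of saddle connections of total length close to $\Sys(S)$. Since the lengths of saddle connections form a discrete set, this chain is a single shortest saddle connection of $S$.

It is convenient to normalize the systole instead of the area. By rescaling, the local (resp.\ global) maxima of $\Sys$ on $\{\Area=1\}$ correspond to the local (resp.\ global) minima of $\Area$ on $\{\Sys=1\}$. We keep the same letter $\mathcal{C}$ for a component when the area is not normalized.

Both halves of the proof rest on one formula. Consider a Euclidean triangle with sides $\sqrt{x},b,c$ and area $A$, and let $\alpha$ be the angle opposite to the first side. Differentiating $A=\frac12 bc\sin\alpha$ and $x=b^2+c^2-2bc\cos\alpha$ with $b,c$ fixed gives
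\begin{equation}\label{eq:cot}
\frac{\partial A}{\partial x}=\frac{\cot\alpha}{4}.
\end{equation}
As $\alpha$ increases with $x$, \emph{the area $A$ is a strictly concave function of $x$}.

\subsection{Connected components of strata}
A \emph{hyperelliptic involution} of $S$ is a holomorphic involution $\tau$ such that $S/\tau$ is a sphere. It acts by $-\mathrm{Id}$ on $H_1(S;\Z)$, and $\tau^*\omega=-\omega$. Thus $\tau$ is an isometry that sends each saddle connection to a parallel one. The \emph{hyperelliptic components}, in which all surfaces have such an involution, are $\mathcal{H}^{hyp}(2g-2)$ and $\mathcal{H}^{hyp}(g-1,g-1)$. We need two facts from the work of Kontsevich and Zorich.
\begin{enumerate}
\item[(F4)] A surface lies in a hyperelliptic component if and only if it has a hyperelliptic involution that acts transitively on $\Sigma$ \cite[Section~2.1]{KZ}.
\item[(F5)] Every component contains a \emph{one-cylinder surface}, that is, a surface in which the complement of the horizontal saddle connections is a single horizontal cylinder \cite[Lemma~18]{KZ}.
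\end{enumerate}

\section{Hyperelliptic connected components}

\begin{theorem}\label{th:hyp}
On the area one surfaces of a hyperelliptic component $\mathcal{C}$, every local maximum of $\Sys$ is global.
\end{theorem}

The point is that the edge lengths of a symmetric triangulation can be changed freely. This is the next lemma, which we prove after the theorem.

\begin{lemma}\label{lem:edge}
Let $S\in\mathcal{C}$ have hyperelliptic involution $\tau$, and let $e$ be an edge of a $\tau$-invariant triangulation of $S$. For $x$ close to $|e|^2$, rebuild the triangles so that $e$ and $\tau(e)$ have length $\sqrt{x}$ and all other edges keep their lengths. The resulting flat surfaces $S_x$, with a suitable horizontal direction, form a continuous path in $\mathcal{C}$ through $S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
Let $S\in\mathcal{C}$ be a local minimum of the area on $\{\Sys=1\}$.

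Two saddle connections of length $1$ cannot cross. Otherwise, lift the crossing to the universal cover and follow each of them from the crossing point to its nearer endpoint. This gives a path of length at most $1$ between two distinct singularities, with a corner at a regular point. These singularities are then at distance less than $1$, which contradicts $\Sys(S)=1$.

So we can choose a maximal $\tau$-invariant family $\mathcal{T}$ of saddle connections with disjoint interiors that contains all those of length $1$. It is a triangulation. If not, by (F1), some saddle connection $\gamma\notin\mathcal{T}$ crosses no element of $\mathcal{T}$, and the same holds for $\tau(\gamma)$. Since $\gamma$ and $\tau(\gamma)$ are parallel, they are equal or have disjoint interiors, and we could add them to $\mathcal{T}$.

Suppose that an edge $e$ of $\mathcal{T}$ has length greater than $1$, and consider the surfaces $S_x$ of Lemma~\ref{lem:edge}. The shortest saddle connections of $S$ are edges whose lengths do not change, so $\Sys(S_x)=1$ for $x$ in an open interval around $|e|^2$, by (F2). A triangle has no two parallel sides, so in each triangle at most one side varies. By \eqref{eq:cot}, the function $x\mapsto\Area(S_x)$ is strictly concave. Hence it has no local minimum, a contradiction.

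Therefore $S$ consists of $2N$ equilateral triangles of side $1$, and its area is $N\sqrt3/2$. So $\Sys$ takes the same value at all its local maxima on the area one surfaces of $\mathcal{C}$. By (F3) one of them is global, hence all of them are.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
The new lengths are $\tau$-invariant, so $\tau$ induces an orientation preserving isometry of $S_x$. By (F4), all cone angles of $S_x$ are equal. Their sum is $\pi$ times the number of triangles, so they are the same as in $S$, and in particular are multiples of $2\pi$. The rotational holonomy of $S_x$ is thus a homomorphism $\rho_x\colon H_1(S;\Z)\to\R/2\pi\Z$. Since $\tau$ is an orientation preserving isometry, every class $c$ satisfies
$$\rho_x(c)=\rho_x(\tau_*c)=-\rho_x(c).$$
So $\rho_x(c)\in\{0,\pi\}$. It depends continuously on $x$ and vanishes at $x=|e|^2$, hence it always vanishes. Keeping the direction of $e$ fixed, we get a continuous path of translation surfaces in the stratum of $S$, and so in $\mathcal{C}$.
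\end{proof}

\section{Nonhyperelliptic connected components}

\begin{theorem}\label{th:nonhyp}
On the area one surfaces of a nonhyperelliptic component $\mathcal{C}$, the function $\Sys$ has a local maximum that is not global.
\end{theorem}

Take a one-cylinder surface in $\mathcal{C}$, by (F5). It has $N$ horizontal saddle connections, and each of them appears once on the top and once on the bottom of the cylinder. We index them by $\Z/N\Z$ and define a permutation $\sigma$ of $\Z/N\Z$ so that we read, cyclically,
$$
\begin{array}{ll}
e_0,e_1,\dots,e_{N-1} & \text{on the top, from left to right,}\\[2pt]
e_{\sigma(0)},e_{\sigma(1)},\dots,e_{\sigma(N-1)} & \text{on the bottom, \emph{from right to left}.}
\end{array}
$$
A \emph{change of origins} in the two lists replaces $\sigma$ by $j\mapsto\sigma(j+a)-b$, with $a,b$ arbitrary. The lengths of the $e_j$, the height of the cylinder and its twist can be varied continuously at will, so any choice of them gives a surface in $\mathcal{C}$. The permutation has two properties.

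\smallskip
(P1) \emph{For all $j$, we have $\sigma(j+1)\neq\sigma(j)-1$.} Otherwise two saddle connections would follow each other from left to right both on the top and on the bottom, and the singularity between them would have angle $2\pi$.

\smallskip
(P2) \emph{For some $j$, we have $\sigma(j+1)\neq\sigma(j)+1$.} Otherwise the two cyclic lists coincide, and a half-turn of the cylinder exchanges the two copies of each $e_j$. It induces an involution $\tau$ of the surface. The quotient of the cylinder by the half-turn is a disk with sides $e_0,\dots,e_{N-1}$, and the quotient of the surface by $\tau$ is obtained by folding each side at its midpoint. This is a sphere, in which all the vertices are identified. By (F4), the component $\mathcal{C}$ would be hyperelliptic.

\smallskip
In inequalities, we identify $\Z/N\Z$ with $\{0,\dots,N-1\}$.

\begin{lemma}\label{lem:perm}
After a change of origins, $\sigma(0)=0$ and there are $i,k\in\{1,\dots,N-1\}$ such that $\sigma(i)\neq i$ and $i$ lies strictly between $k$ and $\sigma(k)$.
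\end{lemma}

\begin{proof}
By (P2), we can arrange that $\sigma(0)=0$ and $\sigma(1)\neq1$.

Suppose that $\sigma(2)\neq2$. The numbers $\sigma(1)$ and $\sigma^{-1}(1)$ are at least $2$, and by (P1) they are not both equal to $2$. So $i=2$ works, with $k=1$ or $k=\sigma^{-1}(1)$.

Suppose that $\sigma(2)=2$. Then (P1) gives $\sigma(1)\neq3$, so $\sigma(1)>3$. If $\sigma(3)\neq3$, take $i=3$ and $k=1$. If $\sigma(3)=3$, the permutation $j\mapsto\sigma(j+1)-\sigma(1)$ fixes $0$ but neither $1$ nor $2$, and we are back in the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonhyp}]
Let $\sigma,i,k$ be as in Lemma~\ref{lem:perm}. Note that $2\leq i\leq N-2$.

\medskip
{\bf Step 1: the surface $S_0$.} Give length $2$ to $e_0$, length $1$ to the other $e_j$, and height $h=\sqrt3/2$ to the cylinder. Choose the twist so that the midpoint of the bottom copy of $e_0$ lies under the midpoint of the top copy of $e_i$ (see Figure~\ref{fig:cyl}). Explicitly, the cylinder is $\R/(N+1)\Z\times[0,h]$ and, for $1\leq j\leq N-1$,
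$$
\begin{array}{lll}
\text{top:} & e_0=[-1,1], & e_j=[j,j+1],\\[3pt]
\text{bottom:} & e_0=[i-\frac12,i+\frac32], & e_{\sigma(j)}=[i-j-\frac12,i-j+\frac12].
\end{array}
$$
Call this surface $S_0\in\mathcal{C}$.

\begin{figure}[htb]
\begin{tikzpicture}[scale=1.6]
\def\hh{0.866}
\fill[gray!25] (-1,\hh)--(-0.5,0)--(0.5,0)--(1,\hh)--cycle;
\fill[gray!25] (1.5,0)--(3.5,0)--(3,\hh)--(2,\hh)--cycle;
\draw (-1,\hh)--(-0.5,0)--(5.5,0)--(5,\hh)--cycle;
\draw (0.5,0)--(1,\hh)--(1.5,0)--(2,\hh);
\draw (3,\hh)--(3.5,0)--(4,\hh)--(4.5,0)--(5,\hh);
\foreach \x in {-1,1,2,3,4,5} \fill (\x,\hh) circle (1pt);
\foreach \x in {-0.5,0.5,1.5,3.5,4.5,5.5} \fill (\x,0) circle (1pt);
\foreach \x/\n in {0/0,1.5/1,2.5/2,3.5/3,4.5/4}
  \node[above] at (\x,\hh) {$e_{\n}$};
\foreach \x/\n in {0/4,1/2,2.5/0,4/3,5/1}
  \node[below] at (\x,0) {$e_{\n}$};
\draw[|-|] (0.5,-0.45)--(1.5,-0.45) node[midway,below] {$P$};
\draw[|-|] (3.5,-0.45)--(5.5,-0.45) node[midway,below] {$Q$};
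\end{tikzpicture}
\caption{The surface $S_0\in\mathcal{H}(4)$ for $N=5$, $\sigma(j)=2j$, $i=2$ and $k=3$. The gray trapezoids form a regular hexagon, and $e_1$ connects $P$ to $Q$.}
\label{fig:cyl}
\end{figure}

The integer points of the top and the half-integer points of the bottom are the vertices of a tiling of the cylinder by unit equilateral triangles. All these points are singularities, except the midpoint of $e_0$. The six triangles around this midpoint form two trapezoids in the cylinder, and a regular hexagon $H$ in $S_0$. We call the remaining triangles \emph{small}. They fill the two parallelograms between the trapezoids:
\begin{itemize}
\item $P$, with $e_j$ on its top and $e_{\sigma(j)}$ on its bottom for $0<j<i$;
\item $Q$, with $e_j$ on its top and $e_{\sigma(j)}$ on its bottom for $i<j<N$.
\end{itemize}
Thus $S_0$ is tiled by $H$ and the small triangles. The sides of the tiles are saddle connections of length $1$, which we call \emph{short edges}. In each tile the open sectors of radius $1/2$ at the corners are disjoint. Every saddle connection begins and ends with a radius of such a sector, so $\Sys(S_0)=1$.

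The two conditions of Lemma~\ref{lem:perm} give the following properties.
\begin{enumerate}
\item[(a)] \emph{Any two small triangles are joined by a chain of small triangles in which consecutive ones share a side.} This is clear inside $P$ and inside $Q$. Since $i$ lies strictly between $k$ and $\sigma(k)$, the edge $e_{\sigma(k)}$ is on the bottom of one parallelogram and on the top of the other.
\item[(b)] \emph{Every short edge is a side of a small triangle.} The four slanted sides of $H$ are sides of $P$ or $Q$. Its horizontal sides are the top copy of $e_i$ and the bottom copy of $e_{\sigma(i)}$. Since $\sigma(i)\neq i$, these are not glued to each other, so each is glued to $P$ or $Q$.
\end{enumerate}

\medskip
{\bf Step 2: $S_0$ is a local minimum of the area on $\{\Sys=1\}$.} Triangulate $S_0$ by adding the three diagonals that join alternate vertices of $H$. Let $S$ be close to $S_0$ with $\Sys(S)=1$. For each edge $e$, let $t_e$ be its squared length in $S$ minus its squared length in $S_0$. For a short edge we have $t_e\geq0$. Put
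$$\delta=\sum_{e\text{ short}}t_e,$$
which tends to $0$ as $S$ tends to $S_0$. The implied constants below depend only on $S_0$.

We claim that $t_e=O(\delta)$ for the three diagonals as well. The side lengths of each small triangle change by $O(\delta)$, hence so do its angles. Rotate $S$ so that one short edge has the same direction as in $S_0$. If one side of a small triangle turns by $O(\delta)$, so do the other two. By (a) and (b), the holonomy vectors of all short edges therefore change by $O(\delta)$. The holonomy vector of a diagonal is the sum of two of these, and the claim follows.

The area is a smooth function of the squared lengths of the edges. By \eqref{eq:cot}, the claim and Taylor's formula,
$$\Area(S)-\Area(S_0)=\sum_e\frac{\cot\alpha_e+\cot\beta_e}{4}\,t_e+O(\delta^2),$$
where $\alpha_e,\beta_e$ are the two angles opposite to $e$ in $S_0$. For a diagonal they are $\pi/3$ and $2\pi/3$, so the coefficient vanishes. For a short edge each of them is $\pi/3$ or $\pi/6$, so the coefficient is at least $1/(2\sqrt3)$. Hence, for $S$ close enough to $S_0$,
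$$\Area(S)-\Area(S_0)\geq\frac{\delta}{2\sqrt3}-O(\delta^2)\geq0 .$$

\medskip
{\bf Step 3: this minimum is not global.} Give length $1$ to all the $e_j$, keep the height $h$, and place the singularities at the integers on the top and at the half-integers on the bottom. This surface of $\mathcal{C}$ is tiled by unit equilateral triangles, so its systole is $1$ as in Step~1. Its area is $Nh$, whereas $\Area(S_0)=(N+1)h$.
\end{proof}

\begin{remark}\label{rem:marked}
Suppose that $\Sigma$ also contains marked points, counted as zeroes of order $0$, and that still $g\geq2$. Then \emph{every} component has a local maximum that is not global. Indeed, take a one-cylinder surface and move the marked points onto its horizontal saddle connections. Steps 1--3 only require the conclusion of Lemma~\ref{lem:perm}. Thanks to a marked point, we can choose the origins so that $\sigma(0)=0$ and $\sigma(1)=N-1$. If $\sigma$ moves some $i\in\{2,\dots,N-2\}$, take $k=1$. Otherwise $\sigma$ is the transposition of $1$ and $N-1$. There are then at least two marked points, so $N\geq5$. The permutation $j\mapsto\sigma(j-1)-1$ sends $0,1,2$ to $0,N-1,N-2$, and for it we can take $i=2$ and $k=1$.
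\end{remark}

\end{document}
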